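\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\theenumii}{\alph{enumii}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
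\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cple}{\le_{\mathrm{cp}}}
\newcommand{\ap}[1]{\alpha^{g;+}_{#1}}
\newcommand{\am}[1]{\alpha^{-}_{#1}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Rbar}{\overline{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{\bf On $\alpha\sigma$-Reciprocity for Twisted Representations\\ of Conformal Nets with Infinite Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an irreducible inclusion $\cB\subset\cA$ of local M\"obius covariant nets, we study the reciprocity between the $\alpha$-induction of a twisted representation $\lambda$ of $\cB$ and the $\sigma$-restriction of a twisted representation $\beta$ of $\cA$.
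Nojima proved it for finite index inclusions of strongly additive nets.
We assume neither finite index nor strong additivity.
We show that reciprocity holds for every irreducible inclusion if $\lambda$ has finite index, and that the induced side vanishes if $\beta$ has finite index while $\lambda$ is irreducible of infinite index.
For discrete inclusions we allow both indices to be infinite and prove a dichotomy: an irreducible $\beta$ either satisfies reciprocity with every irreducible $\lambda$, with finite multiplicities, or occurs in no induced endomorphism.
This dichotomy characterizes discrete inclusions.
For a compact orbifold, reciprocity holds exactly when the orbit of $\beta$ is finite.
\end{abstract}

\section{Introduction}

An inclusion of conformal nets $\cB\subset\cA$ gives two ways of passing between their representations.
A representation $\beta$ of $\cA$ restricts to a representation $\sigma_\beta$ of $\cB$, and a representation $\lambda$ of $\cB$ extends to two endomorphisms $\alpha^\pm_\lambda$ of $\cA$.
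These operations go back to Longo and Rehren~\cite{LR95} and were developed by Xu~\cite{Xu98} and by B\"ockenhauer and Evans~\cite{BE1}.
When the index $[\cA:\cB]$ is finite, they are related by the $\alpha\sigma$-reciprocity formula~\cite[Theorem 3.21]{BE1}, which plays the role of Frobenius reciprocity.

Orbifold theory leads to representations twisted by an automorphism, introduced for nets by M\"uger~\cite{Mueg05}.
Let $g$ be an automorphism of $\cA$ preserving $\cB$, and $g'$ its restriction to $\cB$.
Nojima~\cite{Noj20} defined induced endomorphisms $\ap{\lambda}$ and $\am{\lambda}$ for a $g'$-twisted representation $\lambda$ of $\cB$, and proved
\begin{equation}\label{eq:recip}
\langle\ap{\lambda},\beta\rangle=\langle\lambda,\sigma_\beta\rangle=\langle\am{\lambda},\beta\rangle
\end{equation}
for every $g$-twisted representation $\beta$ of $\cA$~\cite[Theorem 4.20]{Noj20}.
Here $\langle\cdot,\cdot\rangle$ is the dimension of the intertwiner space.
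He assumes that $[\cA:\cB]$ is finite, that both nets are strongly additive, and that $g$ lies in a compact group.
Oikawa~\cite{Oik23} gave a categorical version of this induction for equivariant Frobenius algebras, and Mar\'in-Salvador~\cite{MS26} studied twisted representations of a single net in a formulation that does not need strong additivity.

For infinite index, the closest results concern untwisted representations.
Xu proved the inequality $\langle\alpha_\lambda,\beta\rangle\le\langle\lambda,\sigma_\beta\rangle$ for strongly additive $\cB$, and described the intertwiners of induced endomorphisms for strongly additive pairs~\cite[Lemma 3.3, Theorem 3.8]{Xu05}.
Bischoff, Del Vecchio and Giorgetti~\cite[Section 3]{BDG22} proved a reciprocity theorem for local discrete subfactors, with $\lambda$ in a rigid braided category and hence of finite index.
These results leave open whether equality holds for non-discrete inclusions, such as the Virasoro subnet with $c>1$, and for sectors $\lambda$ of infinite index, which already occur for compact orbifolds.

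In this article we ask when \eqref{eq:recip} is true for an arbitrary irreducible inclusion of local M\"obius covariant nets.
We do not assume strong additivity, the split property, compactness of a group containing $g$, or covariance of $\lambda$ and $\beta$.
Our main result, Theorem~\ref{thm:main}, says the following.
\begin{itemize}
\item If $\lambda$ has finite index, or if $[\cA:\cB]<\infty$, then \eqref{eq:recip} holds for every $\beta$.
\item If $\beta$ has finite index and $\lambda$ is irreducible of infinite index, then the outer terms of \eqref{eq:recip} vanish. Thus, for irreducible $\lambda$, they are determined whenever one of $\lambda$, $\beta$ has finite index.
\item If the inclusion is discrete and $\beta$ is irreducible, of any index, there are only two possibilities. Either the outer terms vanish for every $\lambda$, or $\sigma_\beta$ is a direct sum of irreducibles with finite multiplicities and \eqref{eq:recip} holds for every irreducible $\lambda$, of any index.
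\end{itemize}
The natural map behind \eqref{eq:recip} is bijective for all $\lambda$ and $\beta$ only if $[\cA:\cB]<\infty$, and the dichotomy is true only for discrete inclusions (Proposition~\ref{prop:sharp}).
For a compact orbifold, the second possibility occurs exactly when the orbit of $\beta$ is finite (Theorem~\ref{thm:orbifold}).
In particular, \eqref{eq:recip} can fail for strongly additive nets and an automorphism $\beta$.
One case is not settled numerically. If the inclusion is not discrete and both $\lambda$ and $\beta$ have infinite index, we only have the necessary and sufficient condition of Lemma~\ref{lem:criterion}.

No Q-system is available in this generality, so we define induction by the Stinespring dilation of the conditional expectation.
Reciprocity then becomes an inequality between completely positive maps.
Our treatment of finite index sectors follows ideas which Izumi, Longo and Popa~\cite{ILP98} used for the dual canonical endomorphism.
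For the dichotomy we prove that $\End(\am{\lambda})$ is a finite von Neumann algebra for every irreducible $\lambda$.
We obtain its trace from a growth estimate, following the strategy of the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer on ergodic actions~\cite{HLS81}; see also Pinzari~\cite{Pin11}.

The article has three further sections.
Section~\ref{sec:prelim} collects facts on conditional expectations and proves two statements on braided C*-tensor categories.
Section~\ref{sec:nets} fixes our conventions for nets and twisted representations.
In Section~\ref{sec:ind} we define the induced endomorphisms, study their intertwiners and common subobjects, and prove the reciprocity theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional expectations and index}

All Hilbert spaces are separable.
We write $\phi\cple\phi'$ if $\phi'-\phi$ is completely positive.
We use three known facts.
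\begin{itemize}
\item[(E1)] An inclusion of factors $N\subset M$ with $N'\cap M=\CC$ has at most one normal conditional expectation~\cite[Th\'eor\`eme 1.5.5]{Con73}. (Such an expectation is faithful, since its support lies in $N'\cap M$.)
\item[(E2)] An inclusion of type III factors $N\subset M$ has finite index if and only if there are a normal conditional expectation $F\colon M\to N$ and $C>0$ with $x\le CF(x)$ for all $x\ge0$. In that case $\id\cple CF$ for a suitable $C$~\cite{PP86,BDH88,FK98}.
\item[(E3)] The range of a normal conditional expectation on a type I factor is a direct sum of type I factors~\cite{Tom59}.
\end{itemize}

\subsection{Braided C*-tensor categories and their modules}

Let $\cC$ be a strict rigid C*-tensor category with simple unit, direct sums, subobjects and a unitary braiding $\eps$; see~\cite{LR97}.
For $\rho\in\cC$, we denote by $R\in\Hom(\unit,\rhobar\rho)$ and $\Rbar\in\Hom(\unit,\rho\rhobar)$ a standard solution of the conjugate equations, so that $\|R\|^2=\|\Rbar\|^2=d\rho$.
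If $m$ is an object of a right $\cC$-module C*-category, the partial trace is
\[
\Tr_\rho\colon\End(m\rho)\to\End(m),\qquad
\Tr_\rho(x)=(1_m\otimes\Rbar^*)(x\otimes1_{\rhobar})(1_m\otimes\Rbar).
\]
Tensor products and direct sums of standard solutions are standard.
Hence $\Tr_{\rho\nu}=\Tr_\rho\circ\Tr_\nu$, and the partial trace over a direct sum is the sum of the partial traces of the diagonal blocks.
For irreducible $\rho$ we have $\Tr_\rho(\eps(\rho,\rho))=\kappa1_\rho$, where $\kappa$ is the statistics phase and $|\kappa|=1$.

Categories with a unitary braiding are known to be amenable~\cite{LR97,NY16}.
We need a quantitative estimate, whose proof imitates the computation of the dimension of a symmetric power.

\begin{lemma}\label{lem:growth}
Let $\rho\in\cC$ be irreducible and $d=d\rho$.
Every irreducible subobject $\nu$ of $\rho^n$ satisfies $(d\nu)^2\le(3n)^{d^2-1}$.
\end{lemma}

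\begin{proof}
Let $Q_n=\End(\rho^n)\otimes\overline{\End(\rho^n)}$, where the bar denotes the complex conjugate algebra.
Let $\tr_n$ be the product of the categorical trace and its conjugate.
We embed $Q_{n-1}$ in $Q_n$ by adding a last strand.
If $\eps_1,\dots,\eps_{n-1}\in\End(\rho^n)$ are the braid generators, the unitaries $y_i=\eps_i\otimes\overline{\eps_i}$ satisfy the braid relations, and
\[
\tr_n(x)=d^2\tr_{n-1}(x),\qquad \tr_n(xy_{n-1})=|\kappa|^2\tr_{n-1}(x)=\tr_{n-1}(x)\qquad(x\in Q_{n-1}).
\]
Let $P_n\in Q_n$ be the largest projection with $y_iP_n=P_n$ for all $i<n$.
With $V=\Hom(\nu,\rho^n)$, the algebra $Q_n$ has a block $B(V\otimes\overline V)$ whose minimal projections have trace $(d\nu)^2$.
The vector of $V\otimes\overline V$ corresponding to the identity of $V$ is fixed by all $y_i$.
Thus $(d\nu)^2\le\tr_n(P_n)$.

For $n\geq 2$, put $P=P_{n-1}$, $c_k=y_ky_{k+1}\cdots y_{n-1}$ for $k<n$, $c_n=1$, and $v=\frac1n\sum_{k=1}^nc_kP$.
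Since $P_nv=P_n$, we have $\tr_n(P_n)\le\tr_n(vv^*)=\tr_n(v^*v)$.
The braid relations give $y_{i+1}c_k=c_ky_i$ for $k\le i\le n-2$.
So for $k<j$ we have $c_j^*c_k=c_ky_{n-2}^*\cdots y_{j-1}^*$, and therefore $Pc_j^*c_kP=Py_{n-1}P$.
Summing over $j$ and $k$,
\[
\tr_n(P_n)\le\frac{nd^2+n(n-1)}{n^2}\tr_{n-1}(P_{n-1})=\Bigl(1+\frac{d^2-1}{n}\Bigr)\tr_{n-1}(P_{n-1}).
\]
As $\tr_1(P_1)=d^2$, we get $\tr_n(P_n)\le\exp\bigl((d^2-1)\sum_{k\le n}1/k\bigr)\le(3n)^{d^2-1}$.
\end{proof}

Suppose now that $\End(m)=\CC$.
Then $\Hom(m,m\rho)$ is a Hilbert space with $\|r\|^2=r^*r$.
The Frobenius map
\[
\Hom(m,m\rho)\ni r\longmapsto r^\dagger=(r^*\otimes1_{\rhobar})(1_m\otimes\Rbar)\in\Hom(m,m\rhobar)
\]
is antilinear and satisfies $\|r^\dagger\|^2=\Tr_\rho(rr^*)$.
Using $R$ for the Frobenius map of $\rhobar$, the conjugate equations give $r^{\dagger\dagger}=r$.
The next statement requires no conjugate for $m$.

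\begin{proposition}\label{prop:frob}
If $\End(m)=\CC$ and $\rho\in\cC$ is irreducible, then $\|r^\dagger\|=\|r\|$ for all $r\in\Hom(m,m\rho)$.
Moreover, $\Hom(m,m\rho)$ and $\End(m\rho)$ are finite-dimensional.
\end{proposition}

\begin{proof}
Let $\|r\|=1$ and $c=\Tr_\rho(rr^*)$.
Define isometries $r_n\in\Hom(m,m\rho^n)$ by $r_1=r$ and $r_n=(r\otimes1_{\rho^{n-1}})r_{n-1}$.
By induction, $\Tr_{\rho^n}(r_nr_n^*)=c^n$.
Decompose $\rho^n=\bigoplus_k\nu_k$ into irreducibles, and let $s_k\in\Hom(m,m\nu_k)$ be the components of $r_n$.
Then $\sum_k\|s_k\|^2=1$, and Lemma~\ref{lem:growth} gives
\[
c^n=\sum_k\Tr_{\nu_k}(s_ks_k^*)\le\sum_kd\nu_k\,\|s_k\|^2\le(3n)^{(d^2-1)/2},\qquad d=d\rho.
\]
Letting $n\to\infty$, we find $c\le1$.
Hence $\|r^\dagger\|\le\|r\|$ for all $r$, and the same inequality for $\rhobar$ and $r^\dagger$ gives equality.

If $t_1,\dots,t_l\in\Hom(m,m\rho)$ are orthonormal, then $l=\Tr_\rho(\sum_it_it_i^*)\le d\rho$.
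Finally, $\End(m\rho)\cong\Hom(m,m\rho\rhobar)$ is a finite sum of spaces of this kind.
\end{proof}

\section{Conformal nets and twisted representations}\label{sec:nets}

\subsection{Nets and subnets}

Let $\cA$ be a nontrivial local M\"obius covariant net on $S^1$ with Hilbert space $\cH_\cA$, vacuum $\Omega$ and M\"obius representation $U$.
We use the axioms and standard consequences listed in~\cite[Section 3.1]{Noj20}: the local algebras are type III factors, and the Reeh-Schlieder property, the Bisognano-Wichmann property, Haag duality on $S^1$ and additivity hold.

Let $\cB\subset\cA$ be a M\"obius covariant subnet with vacuum Hilbert space $\cH_\cB$, and let $w\colon\cH_\cB\to\cH_\cA$ be the inclusion.
We identify $\cB(I)$ with its restriction to $\cH_\cB$.
By Takesaki's theorem~\cite{Tak72}, the formula $E(a)=w^*aw$ defines normal faithful conditional expectations $E\colon\cA(I)\to\cB(I)$, compatible with inclusions of intervals.
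We denote by $\Aut(\cA,\cB)$ the group of unitaries which fix $\Omega$ and normalize every $\cA(I)$ and every $\cB(I)$.
For such a unitary $g$ we write $g(a)=gag^*$, and $g'$ for the restriction to $\cB$.
Then $E\circ g=g'\circ E$.

\subsection{Twisted representations}

Without strong additivity one has to work on the universal cover of the circle, as in~\cite{MS26}.
From now on an \emph{interval} is a nonempty open interval $I\subset\RR$ of length $|I|<2\pi$, and $\cA(I)$ is the algebra of its image under $t\mapsto e^{it}$.
For $I=(a,b)$, the intervals
\[
I^-=(b-2\pi,a),\qquad I^+=(b,a+2\pi)=I^-+2\pi
\]
are lifts of the complement $I'$.
If $I\subset J$, then $J^\pm\subset I^\pm$.

\begin{definition}
An \emph{$\cA$-module} $X$ is a nonzero Hilbert space $\cH_X$ with a normal unital representation $X_I$ of $\cA(I)$ for each interval $I$, such that $X_J$ extends $X_I$ whenever $I\subset J$.
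It is a \emph{$g$-twisted representation} if $X_{I+2\pi}=X_I\circ g$ for all $I$.
The space $\Hom(X,Y)$ consists of the bounded operators intertwining $X_I$ with $Y_I$ for all $I$.
The \emph{$\sigma$-restriction} $\sigma_X$ is the $\cB$-module obtained by restricting each $X_I$ to $\cB(I)$.
We denote by $\theta$ the $\sigma$-restriction of the vacuum representation of $\cA$.
\end{definition}

\begin{lemma}\label{lem:elementary}
Let $X$ and $Y$ be $\cA$-modules and $I$ an interval.
\begin{enumerate}
\item $X_I(\cA(I))$ commutes with $X_{I^\pm}(\cA(I'))$.
\item Every interval of length less than $\pi-|I|/2$ has a translate by a multiple of $2\pi$ which is contained in some interval $J\supset I$.
\item If $X$ and $Y$ are both $g$-twisted, an operator which intertwines $X_J$ with $Y_J$ for all $J\supset I$ belongs to $\Hom(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relatively compact subintervals of $I$ and $I^\pm$ lie in a common interval, so (i) follows from locality and additivity.
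For (ii), put $\delta=\pi-|I|/2$ and move the left endpoint into $[\inf I-\delta,\inf I-\delta+2\pi)$.
Statement (iii) follows from (ii) and additivity.
\end{proof}

We say that $X$ has \emph{finite index} if $X_I(\cA(I))\subset X_{I^-}(\cA(I'))'$ has finite index for every $I$.
A $g$-twisted representation $\beta$ is \emph{localized in $I$} if $\cH_\beta=\cH_\cA$ and $\beta_{I^-}=\id$.
Then $\beta_{I^+}=g$, and by Haag duality $\beta_J$ is an endomorphism of $\cA(J)$ for each $J\supset I$.
Since $\cA(I')$ is a type III factor, every $g$-twisted representation is equivalent to one localized in a prescribed interval.
For strongly additive nets we recover in this way the $g$-localized transportable endomorphisms of~\cite{Mueg05,Noj20}.

\subsection{Discrete inclusions and additive pairs}

Let $\cC(I)$ be the category of untwisted representations of $\cB$ which are localized in $I$, have finite index, and are M\"obius covariant with positive energy.
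It is a rigid C*-tensor category under composition, with simple unit and a unitary braiding, and its morphisms belong to $\cB(I)$~\cite{GL96}.

\begin{definition}
The inclusion $\cB\subset\cA$ is \emph{irreducible} if $\cB(I)'\cap\cA(I)=\CC$.
An irreducible inclusion is \emph{discrete} if $\theta$ is a direct sum of irreducible covariant representations of finite index.
The inclusion is an \emph{additive pair} if $\cA(J)=\cA(I)\vee\cB(J)$ whenever $I\subset J$.
\end{definition}

Discrete inclusions are the extensions of compact type of Carpi~\cite[Section 3]{Car04}.
Finite index inclusions and compact orbifolds $\cA^K\subset\cA$ are irreducible and discrete; see \cite{DLR01}, \cite[Section 3]{Car04} and \cite[Lemma 2.3]{Xu05}.
If $\cA$ is diffeomorphism covariant, every subnet containing the Virasoro subnet is irreducible~\cite[Proposition 3.7]{Car04}, but it need not be discrete.
The notion of an additive pair is a weakening of Xu's strongly additive pair~\cite{Xu05}.

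\section{$\alpha$-induction for twisted representations}\label{sec:ind}

\subsection{Assumptions and notations}

Throughout this section, $\cB\subset\cA$ is an irreducible inclusion, $g\in\Aut(\cA,\cB)$, and $I_0$ is a fixed interval.
No other assumption is made unless it is stated.
For families $\eta=(\eta_J)_{J\supset I_0}$ and $\eta'=(\eta'_J)_{J\supset I_0}$ of homomorphisms into the algebras $\cA(J)$, we put
\[
\Hom(\eta,\eta')=\{t\in\cA(I_0):t\eta_J(\cdot)=\eta'_J(\cdot)t\ \text{for all}\ J\supset I_0\}.
\]
We write $\iota$ for the family of inclusions $\cB(J)\subset\cA(J)$.

\subsection{Definition of induction}

\begin{proposition}\label{prop:ind}
For every $\cB$-module $\lambda$ there are an $\cA$-module $\Ind\lambda$, with representations $\pi_I=\pi^\lambda_I$, and an isometry $e=e_\lambda\in\Hom(\lambda,\sigma_{\Ind\lambda})$ such that, for every $I$,
\begin{equation}\label{eq:dilation}
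e^*\pi_I(a)e=\lambda_I(E(a))\quad(a\in\cA(I)),\qquad \pi_I(\cA(I))e\cH_\lambda\ \text{is total in}\ \cH_{\Ind\lambda}.
\end{equation}
These data are unique up to unitary equivalence.
If $\lambda$ is $g'$-twisted, then so is $\sigma_{\Ind\lambda}$.
\end{proposition}

\begin{proof}
Let $(\cK_I,\pi_I,e_I)$ be the minimal Stinespring dilation of $\lambda_I\circ E$.
For $I\subset J$, the map $\pi_I(a)e_I\xi\mapsto\pi_J(a)e_J\xi$ extends to an isometry $W_{JI}\colon\cK_I\to\cK_J$.
The representation $\lambda_J$ of the type III factor $\cB(J)$ is equivalent to its vacuum representation, whose dilation is $(\cH_\cA,\id,w)$.
So $W_{JI}$ is onto by the Reeh-Schlieder property.
We also have $W_{LJ}W_{JI}=W_{LI}$.
The intervals containing a given point are directed downwards, so these unitaries define a locally constant family of Hilbert spaces over $\RR$.
Such a family is constant, and we may identify all the $\cK_I$ so that every $W_{JI}$ becomes the identity.
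This gives \eqref{eq:dilation}, and uniqueness follows from that of minimal dilations.
Since $\lambda_I\circ E$ is multiplicative on $\cB(I)$, we have $\pi_I(b)e=e\lambda_I(b)$ for $b\in\cB(I)$.

Suppose that $\lambda$ is $g'$-twisted.
As $I^+=(I+2\pi)^-$, Lemma~\ref{lem:elementary}(i) gives, for $x\in\cA(I')$ and $b\in\cB(I)$,
\[
\pi_{I+2\pi}(b)\pi_{I^+}(x)e=\pi_{I^+}(x)e\lambda_I(g'(b))=\pi_I(g'(b))\pi_{I^+}(x)e.
\]
Hence $\pi_{I+2\pi}(b)=\pi_I(g'(b))$.
\end{proof}

As for any minimal dilation, there is a normal unital $*$-homomorphism
\begin{equation}\label{eq:lift}
\lambda_I(\cB(I))'\ni x\longmapsto\hat x\in\pi_I(\cA(I))',\qquad \hat x\,\pi_I(a)e\xi=\pi_I(a)ex\xi.
\end{equation}
For $x\in\End(\lambda)$, the operator $\hat x$ is unchanged when $I$ is replaced by a subinterval.
So it is independent of $I$ and belongs to $\End(\Ind\lambda)$.

Now let $\lambda$ be a $g'$-twisted representation localized in $I_0$.
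By \eqref{eq:dilation}, the formulas
\[
V^-\pi_{I_0^-}(x)e\xi=xw\xi,\qquad V^+\pi_{I_0^+}(x)e\xi=g(x)w\xi\qquad(x\in\cA(I_0'),\ \xi\in\cH_\cB)
\]
define unitaries $V^\pm=V_\lambda^\pm\colon\cH_{\Ind\lambda}\to\cH_\cA$.
They satisfy
\begin{equation}\label{eq:V}
V^\pm e=w,\qquad\Ad(V^-)\circ\pi_{I_0^-}=\id,\qquad\Ad(V^+)\circ\pi_{I_0^+}=g.
\end{equation}

\begin{definition}
The \emph{induced endomorphisms} of $\lambda$ are the families
\[
\ap{\lambda,J}=\Ad(V^+)\circ\pi_J,\qquad\am{\lambda,J}=\Ad(V^-)\circ\pi_J\qquad(J\supset I_0).
\]
\end{definition}

By Lemma~\ref{lem:elementary}(i) and Haag duality, these are endomorphisms of $\cA(J)$.
For $b\in\cB(J)$, the image of $b$ under either of them maps $\Omega$ to $\lambda_J(b)\Omega$, so both extend $\lambda_J$.

\begin{lemma}\label{lem:formula}
Let $I_0\subset J\subset L$, and let $u\in\cB(L)$ be a unitary such that $\tilde\lambda=\Ad(u)\circ\lambda$ is localized in $I_1\subset L$.
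For $a\in\cA(J)$,
\[
\am{\lambda,J}(a)=u^*au\quad\text{if}\ I_1>J,\qquad\ap{\lambda,J}(a)=u^*g(a)u\quad\text{if}\ I_1<J.
\]
\end{lemma}

\begin{proof}
We may take $\Ind\tilde\lambda=\Ind\lambda$, with isometry $eu^*$.
Let $\tilde V^\pm$ be the unitaries associated with $\tilde\lambda$ and $I_1$.
Evaluating on $\pi_{L^\pm}(\cA(L'))e\cH_\cB$ shows that $\tilde V^\pm=uV^\pm$.
In the first case $J\subset I_1^-$, and in the second $J\subset I_1^+$.
Now apply \eqref{eq:V} to $\tilde V^\pm$.
\end{proof}

The computation in the proof of~\cite[Proposition 4.8]{Noj20} gives the same two formulas for the endomorphisms defined there.
So our definition extends Nojima's.
For $g=1$ it is the usual $\alpha$-induction; compare~\cite[Proposition 3.1]{Xu05} and~\cite[Section 3.1]{LX04}.

\subsection{Basic properties of induced endomorphisms}

\begin{lemma}\label{lem:criterion}
Let $\lambda$ be a $\cB$-module and $X$ an $\cA$-module.
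The map
\begin{equation}\label{eq:resmap}
\Hom(\Ind\lambda,X)\ni T\longmapsto Te\in\Hom(\lambda,\sigma_X)
\end{equation}
is injective.
If $s=Te$, then
\begin{equation}\label{eq:dom}
s^*X_I(\cdot)s\cple C\,\lambda_I\circ E
\end{equation}
for all $I$, with $C=\|T\|^2$.
Conversely, let $s\in\Hom(\lambda,\sigma_X)$ and $\delta>0$.
If \eqref{eq:dom} holds for every $I$ with $|I|<\delta$, with a constant that may depend on $I$, then $s$ is in the image of \eqref{eq:resmap}.
\end{lemma}

\begin{proof}
We have $T\pi_I(a)e\xi=X_I(a)Te\xi$, which gives injectivity.
For a fixed $I$, inequality \eqref{eq:dom} says that
\[
\Bigl\|\sum_iX_I(a_i)s\xi_i\Bigr\|^2\le C\Bigl\|\sum_i\pi_I(a_i)e\xi_i\Bigr\|^2
\]
for all finite families $a_i\in\cA(I)$, $\xi_i\in\cH_\lambda$.
Equivalently, there is an operator $T_I$ with $\|T_I\|^2\le C$ which intertwines $\pi_I$ with $X_I$ and satisfies $T_Ie=s$.
This proves \eqref{eq:dom} for $s=Te$.
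For the converse, \eqref{eq:dilation} gives $T_I=T_J$ when $I\subset J$ and $|J|<\delta$.
So all these operators coincide, and by additivity their common value belongs to $\Hom(\Ind\lambda,X)$.
\end{proof}

\begin{proposition}\label{prop:dictionary}
Let $\lambda$ be a $g'$-twisted representation of $\cB$ and $\beta$ a $g$-twisted representation of $\cA$, both localized in $I_0$.
Then $\Hom(\ap{\lambda},\beta)=\Hom(\am{\lambda},\beta)$.
The map $T\mapsto t=T(V^-)^*$ is an isometric bijection from $\Hom(\Ind\lambda,\beta)$ onto this space, and $Te=tw$.
\end{proposition}

\begin{proof}
Let $T\in\Hom(\Ind\lambda,\beta)$.
By \eqref{eq:V}, the operators $t^\pm=T(V^\pm)^*$ commute with $\cA(I_0')$, so they belong to $\cA(I_0)$.
Both map $\Omega$ to $Te\Omega$.
Hence $t^+=t^-$, and this operator lies in both intertwiner spaces.

Conversely, let $t\in\Hom(\am{\lambda},\beta)$.
Then $T=tV^-$ intertwines $\pi_J$ with $\beta_J$ for $J\supset I_0$, and $s=Te$ belongs to $\Hom(\lambda,\sigma_\beta)$ by Lemma~\ref{lem:elementary}(iii).
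Thus \eqref{eq:dom} holds for all $J\supset I_0$ and their subintervals.
Since $\beta$ and $\lambda$ are twisted and $E\circ g=g'\circ E$, the validity of \eqref{eq:dom} is invariant under translation by $2\pi$.
By Lemma~\ref{lem:elementary}(ii) it holds for all short intervals.
So $s=T'e$ with $T'\in\Hom(\Ind\lambda,\beta)$, and $T=T'$ by \eqref{eq:dilation} for $I_0$.
The same argument applies to $\ap{\lambda}$.
\end{proof}

The next lemma allows us to pass to irreducible $\lambda$ without any disintegration theory.

\begin{lemma}\label{lem:atomic}
If $X$ is irreducible and $\Hom(\Ind\lambda,X)\ne0$, then $\lambda$ has an irreducible submodule $\lambda_0$ with $\Hom(\Ind\lambda_0,X)\ne0$.
\end{lemma}

\begin{proof}
Put $M=\End(\Ind\lambda)$ and $N=\End(\lambda)$.
The map $\Phi(T)=e^*Te$ from $M$ to $N$ is normal, faithful and completely positive, and $\Phi(\hat xT\hat y)=x\Phi(T)y$ for $x,y\in N$.
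Let $z\in M$ be the central projection onto the $X$-isotypic part, so that $Mz$ is a type I factor.
Then $c=\Phi(z)$ is a nonzero positive element of the center of $N$.
Choose a central projection $q\ne0$ of $N$ such that $cq$ is invertible in $Nq$.
The map $x\mapsto\hat xz$ is a unital normal homomorphism from $Nq$ into the type I factor $\hat qMz\hat q$, and $(cq)^{-1}\Phi$ is a normal completely positive left inverse of it.
By (E3), $Nq$ has a minimal projection $p$.
Let $\lambda_0$ be the corresponding submodule.
The range of $\hat p$ is $\Ind\lambda_0$, and it contains $X$ because $\Phi(\hat pz)=pc\ne0$.
\end{proof}

\subsection{Sectors of finite index}

\begin{proposition}\label{prop:finite-lambda}
If $\lambda$ has finite index, then \eqref{eq:resmap} is bijective for every $\cA$-module $X$.
\end{proposition}

\begin{proof}
Fix $I$ and put $N=\lambda_{I^-}(\cB(I'))'$.
By (E2), there is a normal conditional expectation $F\colon N\to\lambda_I(\cB(I))$ with $\id\cple CF$.
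Let $s\in\Hom(\lambda,\sigma_X)$ and $\phi=s^*X_I(\cdot)s$.
By Lemma~\ref{lem:elementary}(i), $\phi$ takes values in $N$.
The map $\lambda_I^{-1}\circ F\circ\phi\colon\cA(I)\to\cB(I)$ is normal, completely positive and $\cB(I)$-bimodular.
Its value at $1$ is central, hence a scalar $c\ge0$.
By (E1), this map equals $cE$.
Therefore $\phi\cple CF\circ\phi=Cc\,\lambda_I\circ E$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:finite-beta}
If $X$ has finite index, $\lambda$ is irreducible and $\Hom(\Ind\lambda,X)\ne0$, then $\lambda$ has finite index.
\end{proposition}

\begin{proof}
Choose $T\in\Hom(\Ind\lambda,X)$ such that $s=Te$ is an isometry.
Fix $I$, put $N=\lambda_{I^-}(\cB(I'))'$, and let $x\mapsto\hat x$ be the homomorphism \eqref{eq:lift} for the interval $I^-$.
It maps $\lambda_I(b)$ to $\pi_I(b)$ for $b\in\cB(I)$.
Let $F\colon X_{I^-}(\cA(I'))'\to X_I(\cA(I))$ be a normal conditional expectation with $\id\cple CF$.
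For $x\in N$, the operator $T\hat xT^*$ commutes with $X_{I^-}(\cA(I'))$, so we can define
\[
\Psi(x)=\lambda_I\circ E\circ X_I^{-1}\circ F(T\hat xT^*).
\]
The map $\Psi\colon N\to\lambda_I(\cB(I))$ is normal, completely positive and $\lambda_I(\cB(I))$-bimodular.
Let $x\ge0$.
Since $\hat x$ commutes with $ee^*$, we have $\hat x\ge exe^*$.
Using \eqref{eq:dom},
\[
C\|T\|^2\Psi(x)\ge C\,s^*F(T\hat xT^*)s\ge s^*T\hat xT^*s\ge s^*sxs^*s=x.
\]
Thus $\Psi(1)$ is a positive scalar, and $\Psi(1)^{-1}\Psi$ is a conditional expectation as in (E2).
\end{proof}

For $\rho\in\cC(I)$, the space of \emph{charged fields} is
\[
\cF_\rho(I)=\{\psi\in\cA(I):\psi b=\rho_J(b)\psi\ \text{for all}\ J\supset I,\ b\in\cB(J)\}.
\]

\begin{corollary}\label{cor:fields}
The map $\psi\mapsto\psi^*w$ is a bijection from $\cF_\rho(I)$ onto $\Hom(\rho,\theta)$.
\end{corollary}

\begin{proof}
It is well defined by Lemma~\ref{lem:elementary}(iii), and injective because $\Omega$ is separating.
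By Propositions~\ref{prop:dictionary} and~\ref{prop:finite-lambda}, applied with $g=1$ and $I_0=I$, every element of $\Hom(\rho,\theta)$ has the form $tw$ with $t\in\Hom(\am{\rho},\id)$.
Then $t^*\in\cF_\rho(I)$.
\end{proof}

\subsection{Additive pairs and common subsectors}

\begin{proposition}\label{prop:additive}
The inclusion $\cB\subset\cA$ is an additive pair if it is discrete, or if $\cA$ is diffeomorphism covariant and $\cB$ contains the Virasoro subnet.
\end{proposition}

\begin{proof}
Let $I\subset J$.
In the second case, any relatively compact subinterval $L$ of $J$ is mapped into $I$ by a diffeomorphism supported in $J$, and this diffeomorphism is implemented by a unitary in $\cB(J)$.
So $\cA(L)\subset\cA(I)\vee\cB(J)$, and additivity gives the claim.

In the discrete case, let $P\subset\cA(J)$ be the von Neumann algebra generated by $\cB(J)$ and all $\cF_\rho(J)$ with $\rho\in\cC(J)$.
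It is invariant under the M\"obius transformations preserving $J$, hence under the modular group of $(\cA(J),\Omega)$.
By Corollary~\ref{cor:fields} and discreteness, $\Omega$ is cyclic for $P$.
So $P=\cA(J)$ by Takesaki's theorem.
Each $\rho\in\cC(J)$ is of the form $\Ad(u)\circ\rho_0$ with $u\in\cB(J)$ and $\rho_0\in\cC(I)$.
Then $\cF_\rho(J)=u\cF_{\rho_0}(J)$, and $\cF_{\rho_0}(J)=\cF_{\rho_0}(I)$ by Corollary~\ref{cor:fields}.
Hence $P\subset\cA(I)\vee\cB(J)$.
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $\cB\subset\cA$ be an additive pair.
If a bounded operator $T$ intertwines $\pi^\lambda_I$ with $X_I$ for one interval $I$, and $Te\in\Hom(\lambda,\sigma_X)$, then $T\in\Hom(\Ind\lambda,X)$.
\end{lemma}

\begin{proof}
Let $J\supset I$, and let $L\subset J$ be so short that it is disjoint from some interval $I_1\subset I$.
For $b\in\cB(L)$ and $a\in\cA(I_1)$, locality gives
\[
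T\pi_L(b)\pi_{I_1}(a)e=X_{I_1}(a)Te\lambda_L(b)=X_L(b)X_{I_1}(a)Te=X_L(b)T\pi_{I_1}(a)e.
\]
By \eqref{eq:dilation} and additivity, $T$ intertwines the actions of $\cB(J)$.
It therefore intertwines those of $\cA(J)=\cA(I)\vee\cB(J)$.
Any two intervals are joined by a finite chain of inclusions, so we can repeat this argument to reach every interval.
\end{proof}

We can now extend \cite[Theorems 4.11 and 4.14]{Noj20} and the equalities of spaces in~\cite[Theorem 4.20]{Noj20}.
For the untwisted, strongly additive case, see also~\cite[Theorem 3.8]{Xu05}.

\begin{theorem}\label{thm:additive}
Let $\cB\subset\cA$ be an additive pair.
Let $\lambda,\mu$ be $g'$-twisted representations of $\cB$ and $\beta$ a $g$-twisted representation of $\cA$, all localized in $I_0$.
\begin{enumerate}
\item $\Hom(\ap{\lambda},\beta)=\Hom(\am{\lambda},\beta)=\Hom(\iota\lambda,\beta\iota)$.
\item $\Hom(\ap{\lambda},\ap{\mu})=\Hom(\am{\lambda},\am{\mu})=\Hom(\iota\lambda,\iota\mu)$.
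Each of the maps $t\mapsto(V^\pm_\mu)^*tV^\pm_\lambda$ identifies this space with $\Hom(\Ind\lambda,\Ind\mu)$.
\item Every common subobject of $\ap{\lambda}$ and $\am{\mu}$ is given by a $g$-twisted representation of $\cA$ localized in $I_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first two spaces are equal and contained in the third.
If $t\in\Hom(\iota\lambda,\beta\iota)$, then $T=tV^-$ intertwines $\pi_{I_0^-}$ with $\beta_{I_0^-}$, and $Te\in\Hom(\lambda,\sigma_\beta)$ by Lemma~\ref{lem:elementary}(iii).
By Lemma~\ref{lem:propagation}, $t\in\Hom(\am{\lambda},\beta)$.

(ii) Again the first two spaces are contained in the third.
If $t\in\Hom(\iota\lambda,\iota\mu)$, then $T=(V^\pm_\mu)^*tV^\pm_\lambda$ intertwines $\pi^\lambda_{I_0^\pm}$ with $\pi^\mu_{I_0^\pm}$, and $Te_\lambda\in\Hom(\lambda,\sigma_{\Ind\mu})$.
So $T\in\Hom(\Ind\lambda,\Ind\mu)$ by Lemma~\ref{lem:propagation}.
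Conversely, for any such $T$, the operator $V^\pm_\mu T(V_\lambda^\pm)^*$ commutes with $\cA(I_0')$ and intertwines the induced endomorphisms of the corresponding sign.

(iii) Let $t\in\Hom(\eta,\ap{\lambda})$ and $t'\in\Hom(\eta,\am{\mu})$ be isometries.
By (ii), their range projections correspond to submodules of $\Ind\lambda$ and $\Ind\mu$.
Hence
\[
X_I=t^*V_\lambda^+\pi^\lambda_I(\cdot)(V_\lambda^+)^*t,\qquad Y_I=t'^*V_\mu^-\pi^\mu_I(\cdot)(V_\mu^-)^*t'
\]
define $\cA$-modules on $\cH_\cA$.
We have $X_J=\eta_J=Y_J$ for $J\supset I_0$, while $X_{I_0^+}=g$ and $Y_{I_0^-}=\id$.
Their restrictions to $\cB$ are $g'$-twisted, so they coincide by Lemma~\ref{lem:elementary}(iii).
For an additive pair, two $\cA$-modules which agree on $\cB$ and on one $\cA(I)$ are equal.
Thus $X=Y$.
The module $I\mapsto X_{I+2\pi}\circ g^{-1}$ agrees with $X$ on $\cB$ and for $I=I_0^-$, so it also equals $X$.
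This says that $X$ is $g$-twisted.
\end{proof}

\begin{remark}\label{rem:local}
If $\cB$ is strongly additive, an element of $\cA(I_0)$ which intertwines $\lambda_{I_0}$ with $\beta_{I_0}$ on $\cB(I_0)$ does so on $\cB(J)$ for every $J\supset I_0$.
For an additive pair, the spaces in (i) are then the spaces of local intertwiners used in~\cite{Noj20}, and likewise in (ii).
The endomorphism $\overline\iota\beta\iota$ used there is unitarily equivalent to our $\sigma_\beta$.
\end{remark}

\subsection{Intertwiner spaces for discrete inclusions}

In this subsection the inclusion is discrete.
Fix an interval $I$, and write $\cC=\cC(I)$ and $\cF_\rho=\cF_\rho(I)$.
We use two right $\cC$-module C*-categories.
The first has the families $\iota\nu=(\iota\circ\nu_J)_{J\supset I}$, $\nu\in\cC$, as objects, and intertwiners in $\cA(I)$ as morphisms.
In it, $\End(\iota)=\CC$ and $\Hom(\iota,\iota\rho)=\cF_\rho$.
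The second is attached to a $g'$-twisted representation $\lambda$.
It has the families $\lambda\nu=(\lambda_J\circ\nu_J)_{J\supset I}$ as objects, and intertwining operators on $\cH_\lambda$ as morphisms.
Here $1_\lambda\otimes x=\lambda_I(x)$, and $\End(\lambda)$ has its previous meaning by Lemma~\ref{lem:elementary}(iii).
In both categories, tensoring a morphism with an identity on the right does not change the operator.

Let $\rho\in\cC$ be irreducible.
We give $\cF_\rho$ the inner product $E(\psi\psi'^*)\in\End(\rho)=\CC$.
We have $\psi^\dagger=\psi^*\Rbar\in\cF_{\rhobar}$ and $\psi^*=R^*\psi^\dagger$.
Proposition~\ref{prop:frob} shows that $\cF_\rho$ is finite-dimensional and that $\psi^*\psi=\Rbar^*\psi\psi^*\Rbar$.
Applying $E$ gives $\psi^*\psi=d\rho\,E(\psi\psi^*)$, an identity known for local discrete subfactors~\cite{BDG21}.
Hence $\dagger\colon\cF_\rho\to\cF_{\rhobar}$ is antiunitary for our inner products as well.

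Choose a representative $\rho$ of each irreducible class in $\cC$ and an orthonormal basis of $\cF_\rho$.
We call the resulting collection $\psi_j\in\cF_{\rho_j}$ a \emph{complete family}.
By the preceding paragraph, $(\psi_j^\dagger)$ is a complete family too.
By Corollary~\ref{cor:fields} and discreteness, the $\psi_j^*w$ are isometries whose ranges are orthogonal and span $\cH_\cA$.
For any $\lambda$, the triple $(\cH_{\Ind\lambda},\pi_I,e)$ is equivalent to $(\cH_\cA,\id,w)$, as we saw in the proof of Proposition~\ref{prop:ind}.
Therefore the operators $v_j=\pi_I(\psi_j^*)e$ are isometries, and
\begin{equation}\label{eq:complete}
\sum_jv_jv_j^*=1,\qquad\pi_J(b)v_j=v_j\lambda_J(\rho_{j,J}(b))\quad(J\supset I,\ b\in\cB(J)).
\end{equation}

\begin{proposition}\label{prop:dense}
Let $\lambda$ and $\mu$ be $g'$-twisted representations of $\cB$.
\begin{enumerate}
\item If $\lambda$ is irreducible, then $\sigma_{\Ind\lambda}$ is a direct sum of irreducibles.
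\item The image of $\Hom(\Ind\mu,\Ind\lambda)$ under \eqref{eq:resmap} is strongly dense in $\Hom(\mu,\sigma_{\Ind\lambda})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:complete} and Lemma~\ref{lem:elementary}(iii), the projections $v_jv_j^*$ belong to $\End(\sigma_{\Ind\lambda})$, and the corresponding corners are isomorphic to $\End(\lambda\rho_j)$.
If $\lambda$ is irreducible, these corners are finite-dimensional by Proposition~\ref{prop:frob}.
This proves (i).

For (ii), let $s\in\Hom(\mu,\sigma_{\Ind\lambda})$.
It suffices to show that each $s_j=v_jv_j^*s$ is in the image.
The operator $r=v_j^*s$ intertwines $\mu_I$ with $\lambda_I\circ\rho_{j,I}$.
Since $\rho_j$ has finite index, Proposition~\ref{prop:finite-lambda} and Lemma~\ref{lem:criterion}, applied to $\psi_j^*w\in\Hom(\rho_j,\theta)$, give $E(\psi_j\,\cdot\,\psi_j^*)\cple C\rho_{j,I}\circ E$.
Hence
\[
s_j^*\pi^\lambda_I(\cdot)s_j=r^*\lambda_I(E(\psi_j\,\cdot\,\psi_j^*))r\cple C\,r^*r\,\mu_I(E(\cdot))\cple C\|r\|^2\mu_I\circ E.
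\]
So there is a bounded operator $T$ intertwining $\pi_I^\mu$ with $\pi_I^\lambda$ such that $Te_\mu=s_j$.
By Proposition~\ref{prop:additive} and Lemma~\ref{lem:propagation}, $T\in\Hom(\Ind\mu,\Ind\lambda)$.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $\cB\subset\cA$ be discrete and $\lambda$ an irreducible $g'$-twisted representation of $\cB$, of finite or infinite index.
Then $\omega(S)=e^*Se$ is a faithful normal tracial state on $\End(\Ind\lambda)$.
In particular, if $\lambda$ is localized in $I_0$, then $\End(\ap{\lambda})=\End(\am{\lambda})$ is a finite von Neumann algebra.
\end{theorem}

\begin{proof}
Since $e^*Se\in\End(\lambda)=\CC$, the functional $\omega$ is a normal state, and it is faithful by Lemma~\ref{lem:criterion}.
Fix $S\in\End(\Ind\lambda)$.
For $\psi\in\cF_\rho$, put $r(\psi)=e^*\pi_I(\psi)Se\in\Hom(\lambda,\lambda\rho)$.
By \eqref{eq:complete}, for every complete family,
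\begin{equation}\label{eq:norm}
\omega(S^*S)=\sum_j\|v_j^*Se\|^2=\sum_j\|r(\psi_j)\|^2.
\end{equation}
The operator $S$ commutes with $\pi_I(\cA(I))$, and $\psi=(\psi^\dagger)^*R$.
Therefore
\[
e^*\pi_I(\psi)S^*e=e^*S^*\pi_I(\psi^\dagger)^*e\,\lambda_I(R)=r(\psi^\dagger)^*\lambda_I(R)=r(\psi^\dagger)^\dagger.
\]
Applying Proposition~\ref{prop:frob} with $m=\lambda$, we obtain
\[
\omega(SS^*)=\sum_j\|v_j^*S^*e\|^2=\sum_j\|r(\psi_j^\dagger)^\dagger\|^2=\sum_j\|r(\psi_j^\dagger)\|^2.
\]
As $(\psi_j^\dagger)$ is a complete family, this equals $\omega(S^*S)$ by \eqref{eq:norm}.
The last statement follows from Theorem~\ref{thm:additive}(ii).
\end{proof}

\subsection{$\alpha\sigma$-reciprocity formula}

We return to an arbitrary irreducible inclusion.
All twisted representations to which we apply $\alpha$-induction are taken localized in $I_0$.
We write $\res(t)=tw$ for the restriction of $t\in\cA(I_0)$ to $\cH_\cB$.

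\begin{theorem}\label{thm:main}
Let $\cB\subset\cA$ be an irreducible inclusion of local M\"obius covariant nets, $g\in\Aut(\cA,\cB)$, and $\beta$ a $g$-twisted representation of $\cA$ localized in $I_0$.
For every $g'$-twisted representation $\lambda$ of $\cB$, we have an injective map
\[
\res\colon\Hom(\ap{\lambda},\beta)=\Hom(\am{\lambda},\beta)\longrightarrow\Hom(\lambda,\sigma_\beta).
\]
\begin{enumerate}
\item If $\lambda$ has finite index, or if $[\cA:\cB]<\infty$, then $\res$ is bijective.
\item If $\beta$ has finite index and $\lambda$ is irreducible of infinite index, then $\Hom(\am{\lambda},\beta)=0$.
\item If the inclusion is discrete and $\beta$ is irreducible, then exactly one of the following holds.
\begin{enumerate}
\item $\Hom(\am{\lambda},\beta)=0$ for every $\lambda$, irreducible or not.
\item $\sigma_\beta$ is a direct sum of irreducibles with finite multiplicities, and for every irreducible $\lambda$ the map $\res$ is a positive multiple of a unitary. In particular,
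\[
\langle\ap{\lambda},\beta\rangle=\langle\lambda,\sigma_\beta\rangle=\langle\am{\lambda},\beta\rangle<\infty.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In (b), the domain and the target of $\res$ are Hilbert spaces in the operator norm, since $\beta$ and $\lambda$ are irreducible.

\begin{proof}
By Proposition~\ref{prop:dictionary}, $\res$ is identified with the injective map \eqref{eq:resmap} for $X=\beta$.

\smallskip
(i) The first case is Proposition~\ref{prop:finite-lambda}.
If $[\cA:\cB]<\infty$, then $\id\cple CE$ by (E1) and (E2).
For $s\in\Hom(\lambda,\sigma_\beta)$ we get
\[
s^*\beta_I(\cdot)s\cple C\,s^*s\,\lambda_I(E(\cdot))\cple C\|s\|^2\lambda_I\circ E,
\]
and Lemma~\ref{lem:criterion} applies.

\smallskip
(ii) This is Proposition~\ref{prop:finite-beta}.

\smallskip
(iii) Since $\sigma_\beta\ne0$, (a) and (b) exclude each other.
Suppose that (a) fails.
By Lemma~\ref{lem:atomic}, there are an irreducible $g'$-twisted representation $\lambda_0$ and an isometry $W\in\Hom(\beta,\Ind\lambda_0)$.
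So $\sigma_\beta$ is contained in $\sigma_{\Ind\lambda_0}$, and it is a direct sum of irreducibles by Proposition~\ref{prop:dense}(i).

Let $\lambda$ be any irreducible $g'$-twisted representation and $s\in\Hom(\lambda,\sigma_\beta)$.
By Proposition~\ref{prop:dense}(ii), $Ws$ is a strong limit of operators $T_ne_\lambda$ with $T_n\in\Hom(\Ind\lambda,\Ind\lambda_0)$.
Then $W^*T_ne_\lambda\to s$.
The convergence is in norm, because $\|s'\xi\|=\|s'\|\|\xi\|$ for all $s'\in\Hom(\lambda,\sigma_\beta)$ and $\xi\in\cH_\lambda$.
Thus $\res$ has dense range.

We may now assume that $\cK=\Hom(\beta,\Ind\lambda)$ is nonzero, since otherwise both spaces vanish.
The $\beta$-isotypic summand of $\End(\Ind\lambda)$ is isomorphic to $B(\cK)$.
By Theorem~\ref{thm:trace}, $\omega$ restricts to a faithful finite trace on it.
Hence $\cK$ is finite-dimensional, and $\omega$ takes the same value $c>0$ on all minimal projections of $B(\cK)$.
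For nonzero $T\in\Hom(\Ind\lambda,\beta)$, the operator $T^*T$ is $\|T\|^2$ times such a projection, so
\[
\|Te_\lambda\|^2=\omega(T^*T)=c\|T\|^2.
\]
Therefore $c^{-1/2}\res$ is an isometry with finite-dimensional domain and dense range.
This proves (b).
\end{proof}

In case (b), $\beta$ is a subobject of both $\ap{\lambda}$ and $\am{\lambda}$ for every irreducible $\lambda$ contained in $\sigma_\beta$.
For a discrete inclusion, the irreducible common subobjects in Theorem~\ref{thm:additive}(iii) are thus exactly the $g$-twisted representations of type (b).

We also obtain the dimension formula of~\cite[Theorem 4.11]{Noj20}.
Write $\theta\lambda=\sigma_{\Ind\lambda}$.
Through $V^-$, this is the representation on $\cH_\cA$ in which $b\in\cB(J)$, $J\supset I_0$, acts as $\lambda_J(b)$.

\begin{corollary}
Let $\lambda$ and $\mu$ be $g'$-twisted representations of $\cB$.
Suppose that $\mu$ has finite index, or that the inclusion is discrete and $\mu$ is irreducible.
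Then, in $\{0,1,\dots,\infty\}$,
\[
\langle\ap{\lambda},\ap{\mu}\rangle=\langle\theta\lambda,\mu\rangle=\langle\am{\lambda},\am{\mu}\rangle.
\]
\end{corollary}

\begin{proof}
Take adjoints, and let $t$ intertwine the induced endomorphisms of $\mu$ and $\lambda$ of a given sign.
By Lemma~\ref{lem:elementary}(iii), $t\mapsto(V^\pm_\lambda)^*tw$ is an injective map into $\Hom(\mu,\theta\lambda)$.
Its image contains $Te_\mu$ for every $T\in\Hom(\Ind\mu,\Ind\lambda)$, as one sees by taking $t=V_\lambda^\pm T(V_\mu^\pm)^*$.
It is therefore onto in the first case, by Proposition~\ref{prop:finite-lambda}, and has dense range in the second, by Proposition~\ref{prop:dense}(ii).
\end{proof}

We now turn to the necessity of the hypotheses.
Irreducibility cannot simply be omitted: for a tensor factor $\cB\subset\cB\otimes\cB_1$ with $\cB_1$ nontrivial, and the two vacuum representations, the middle term of \eqref{eq:recip} is infinite while the outer terms equal $1$.
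The other two conditions on the inclusion are optimal in the following sense.

\begin{proposition}\label{prop:sharp}
Let $\cB\subset\cA$ be irreducible, $g=1$, and $\beta$ the vacuum representation of $\cA$.
\begin{enumerate}
\item The map $\res$ is bijective for every $\lambda$ if and only if $[\cA:\cB]<\infty$.
\item One of the alternatives (a), (b) of Theorem~\ref{thm:main} holds if and only if the inclusion is discrete.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:main}.

(i) For $\lambda=\theta$ and $s=1$, inequality \eqref{eq:dom} reads $\id\cple CE$.

(ii) The vacuum representation of $\cB$ shows that (a) is false, so suppose that (b) holds.
Then $\theta$ is a direct sum of irreducibles with finite multiplicities, and they have finite index by Theorem~\ref{thm:main}(ii).
The M\"obius group acts continuously by $\Ad U$ on $\End(\theta)$, which is a direct sum of matrix algebras.
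It fixes each summand because it is connected.
It acts trivially on each summand because it has no nontrivial continuous homomorphism into $\mathrm{PU}(n)$.
So $U$ commutes with $\End(\theta)$, and every subrepresentation of $\theta$ is covariant with positive energy.
\end{proof}

For compact orbifolds we can say which alternative occurs.
For $k\in\Aut(\cA)$, let $\beta\circ k$ be the module $I\mapsto\beta_I\circ k$.

\begin{theorem}\label{thm:orbifold}
Let $K<\Aut(\cA)$ be compact, $\cB=\cA^K$ and $g\in\Aut(\cA,\cB)$.
An irreducible $g$-twisted representation $\beta$ of $\cA$ satisfies (b) if and only if the modules $\beta\circ k$, $k\in K$, fall into finitely many unitary equivalence classes.
\end{theorem}

\begin{proof}
Let $K_0=\{k\in K:\beta\circ k\cong\beta\}$.

Suppose that $\beta$ is contained in $\Ind\lambda$, and let $z$ be its isotypic projection.
The formula $U_k\pi_I(a)e\xi=\pi_I(k(a))e\xi$ defines a strongly continuous unitary representation of $K$, independent of $I$.
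The projection $U_k^*zU_k$ is the isotypic projection of $\beta\circ k$, so it is orthogonal to $z$ unless $k\in K_0$.
By continuity, $K_0$ is open, and hence has finite index.

Conversely, suppose that $K_0$ has finite index.
The set
\[
\tilde K=\{(k,u)\in K\times\cU(\cH_\beta):\Ad(u)\circ\beta_I=\beta_I\circ k\ \text{for all}\ I\}
\]
is a closed subgroup of a Polish group.
Its projection $K_0$ is analytic and nonmeagre, hence open by Pettis' theorem.
The map $\tilde K\to K_0$ has kernel $\mathrm{U}(1)$ and is open by the open mapping theorem for Polish groups; see~\cite[Section 1.2]{BK96} for these two theorems.
Thus $\tilde K$ is compact.
Choose a continuous function $f$ on $\tilde K$ such that $s=\int_{\tilde K}f(k,u)u^*$ is nonzero, where all Haar measures are normalized.
Each $u$ commutes with $\beta_I(\cB(I))$, so $s\in\End(\sigma_\beta)$.
The Cauchy-Schwarz inequality gives
\[
s^*\beta_I(\cdot)s\cple\|f\|_2^2\int_{\tilde K}u\beta_I(\cdot)u^*=\|f\|_2^2\int_{K_0}\beta_I\circ k\,dk\cple\|f\|_2^2\,[K:K_0]\,\beta_I\circ E,
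\]
because $E=\int_Kk\,dk$.
By Lemma~\ref{lem:criterion}, $\Hom(\Ind\sigma_\beta,\beta)\ne0$, so (a) fails.
\end{proof}

\begin{example}
(1) Suppose that $g\in K$ has an infinite conjugacy class in $K$.
If $\beta$ is $g$-twisted, then $\beta\circ k$ is $k^{-1}gk$-twisted, and a module determines its twist.
So every irreducible $g$-twisted representation is of type (a).

(2) Let $\cA$ be the tensor square of the $\mathrm U(1)$-current net, and let $K=\mathrm{SO}(2)$ rotate the two currents.
Both $\cA$ and $\cB=\cA^K$ are strongly additive, by~\cite{BSM90} and~\cite[Theorem 2.4]{Xu05}.
The charged automorphisms $\beta_q$, $q\in\RR^2$, of~\cite{BMT88} are mutually inequivalent, and $K$ rotates the charge $q$.
For $q\ne0$, $\beta=\beta_q$ is therefore of type (a).
On the other hand, $\cB$ contains the Virasoro subnet, so $\End(\sigma_\beta)$ commutes with the conformal Hamiltonian of $\beta$, whose eigenspaces are finite-dimensional.
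Hence $\sigma_\beta$ contains an irreducible $\lambda$, and $\langle\alpha^\pm_\lambda,\beta\rangle=0<\langle\lambda,\sigma_\beta\rangle$.
\end{example}

\begin{remark}
For a non-discrete inclusion, Proposition~\ref{prop:sharp} excludes a dichotomy that depends on $\beta$ alone.
One may still ask whether $\res$ is either zero or bijective for each pair of irreducibles $(\lambda,\beta)$.
Theorem~\ref{thm:main} shows that this is so if the inclusion is discrete or if one of $\lambda$, $\beta$ has finite index.
We do not know the answer in the remaining case.
\end{remark}

\end{document}
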